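\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Pinned $k$-stars via perpendicular bisectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an $\alpha$-Frostman measure on $\R^n$ and let $1\le k<n$. Borges, Ou and Pasquariello proved that the vector of distances to $k$ typical pins has an $L^2$ density when $\alpha>\frac{n^2+nk+k}{2n+1}$. Their proof rests on the weighted restriction theorem of Du and Zhang.

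We give a short proof which, for every $k\ge 2$, uses no restriction theory. It needs only Plancherel's theorem, the Sobolev inequality on a cube, and a covering of a tube by balls. It requires no separation or transversality of the pins, and it works under the weaker hypothesis
\[
\alpha>\max\Bigl\{\frac{n+k-1}{2},\ \frac{n+2k}{3}\Bigr\}.
\]
The remaining case $k=1$, known since 2019, is deduced directly from the Du--Zhang estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

Falconer \cite{Falconer85} asked which lower bound on the Hausdorff dimension of a compact set $E\subset\R^n$, $n\ge2$, forces its set of distances to have positive length. For distances measured from a single point of $E$, called the pin, Peres and Schlag \cite{PS00} obtained the threshold $\frac{n+1}{2}$. Liu \cite{Liu19} showed how to lower it by means of weighted Fourier restriction estimates, and the estimate of Du and Zhang \cite{DZ19} then gives $\frac{n^2}{2n-1}$, with an $L^2$ density for almost every pin.

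This paper concerns distances measured from $k$ pins at once. For $\bm x=(x_1,\dots,x_k)\in(\R^n)^k$ put
\[
d_{\bm x}(y):=(|y-x_1|,\dots,|y-x_k|),
\qquad
\Delta^{k\text{-star}}_{\bm x}(E):=d_{\bm x}(E)\subset\R^k .
\]
These \emph{pinned $k$-stars} matter because simplices and more general distance graphs can be assembled from them one vertex at a time \cite{IPPS,BFOPR}.

\begin{definition}
An \emph{$\alpha$-Frostman measure} is a nonzero, finite, compactly supported Borel measure $\mu$ such that $\mu(B(x,r))\lesssim r^\alpha$ for all balls. We write $\mu_A$ for its restriction to a set $A$, and $\mu^k$ for its $k$-fold product.
\end{definition}

Iosevich, Pham, Pham and Shen \cite{IPPS} obtained $L^2$ densities for pinned $k$-stars when $\alpha>\frac{n+k}{2}$. Borges, Ou and Pasquariello improved this as follows. They call the conclusion an \emph{abundance of $L^2$ pinned $k$-stars}.

\begin{atheorem}[{\cite[Theorem A]{BOP}}]\label{thm:BOP}
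Let $n\ge2$ and $1\le k<n$, and let $\mu$ be an $\alpha$-Frostman measure on a compact set $E\subset\R^n$, with
\[
\alpha>\alpha_+(n,k):=\frac{n^2+nk+k}{2n+1}.
\]
Let $E_1,\dots,E_{k+1}\subset E\setminus\{0\}$ be pairwise disjoint compact sets of positive measure such that $|x_1\wedge\dots\wedge x_k|\ge c>0$ on $E_1\times\dots\times E_k$. Then, for $\mu_{E_1}\times\dots\times\mu_{E_k}$-almost every $\bm x$,
\[
(d_{\bm x})_*\mu_{E_{k+1}}\in L^2(\R^k)
\qquad\text{and}\qquad
\mc L^k\bigl(\Delta^{k\text{-star}}_{\bm x}(E)\bigr)>0 .
\]
\end{atheorem}

The proof in \cite{BOP} starts from an $L^2$ identity that links averages over spheres of codimension $k$ to the extension operator of the paraboloid in $\R^{n+1}$. It uses transversality to split a $k$-fold convolution of weights into Frostman measures, localizes in frequency, and applies the Du--Zhang theorem. That theorem in turn depends on decoupling, multilinear Kakeya estimates and induction on scales.

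We show that none of this is needed for $k\ge2$, which is the range in which Theorem~\ref{thm:BOP} was new. Set
\[
\mc S_k(\mu):=\int\|(d_{\bm x})_*\mu\|_{L^2(\R^k)}^2\,d\mu^k(\bm x),
\]
where a measure without an $L^2$ density has norm $+\infty$.

\begin{atheorem}\label{thm:main}
Let $2\le k<n$, and let $\mu$ be an $\alpha$-Frostman measure on $\R^n$ with
\[
\alpha>\alpha_*(n,k):=\max\Bigl\{\frac{n+k-1}{2},\ \frac{n+2k}{3}\Bigr\}.
\]
Then $\mc S_k(\mu)<\infty$.
\end{atheorem}

For a single pin we do not remove the Du--Zhang theorem. This case is already contained in \cite{Liu19,DZ19}, with a better threshold. We include a short derivation from the same estimate that \cite{BOP} quotes, so that all of Theorem~\ref{thm:BOP} is covered.

\begin{atheorem}\label{thm:onepin}
Let $n\ge2$, and let $\mu$ be an $\alpha$-Frostman measure on $\R^n$ with $\alpha>\alpha_+(n,1)$. Then $\mc S_1(\mu)<\infty$.
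\end{atheorem}

\begin{proof}[Proof of Theorem~\ref{thm:BOP} from Theorems~\ref{thm:main} and~\ref{thm:onepin}]
We have $\alpha_+(n,k)>\alpha_*(n,k)$, since
\[
\alpha_+(n,k)-\frac{n+k-1}{2}=\frac{n+k+1}{2(2n+1)},
\qquad
\alpha_+(n,k)-\frac{n+2k}{3}=\frac{(n-1)(n-k)}{3(2n+1)}.
\]
So $\mc S_k(\mu)<\infty$ in all cases, and $(d_{\bm x})_*\mu\in L^2$ for $\mu^k$-almost every $\bm x$. For such $\bm x$, the smaller measure $(d_{\bm x})_*\mu_{E_{k+1}}$ is also in $L^2$, and $d_{\bm x}(E)$ has positive Lebesgue measure because it carries a nonzero absolutely continuous measure. Finally, $\mu_{E_1}\times\dots\times\mu_{E_k}\le\mu^k$. None of the assumptions on the compact sets $E_i$ has been used.
\end{proof}

The idea behind Theorem~\ref{thm:main} is to integrate over the pins first. Two points $y,z$ have the same distance vector exactly when every pin lies on their perpendicular bisector. The pins are independent, so $\mc S_k(\mu)$ is controlled by the $k$-th moment of the Radon transform of $\mu$ with respect to a weight $w$ on the bisectors. A point $z$ and a bisector determine $y$ by reflection, so $w$ inherits a ball condition from $\mu$. Plancherel's theorem then bounds the second moment, and the other $k-2$ factors are bounded trivially. This last step is the reason why two pins are easier than one.

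The closest earlier work is that of Pham, Shen and Xue \cite{PSX}. For $k=n-1$ over finite fields, they combine bisectors, reflection and a point--hyperplane variance identity in just this way \cite[Section~3]{PSX}, and our proof is a Euclidean counterpart of that count. In $\R^n$ they use bisectors to treat Salem sets. For general measures they use the Blaschke--Petkantschin formula, which gives $L^2$ pinned $k$-stars when $\alpha>n-1$. That threshold is better than ours for $k=n-1$, but it exceeds $\alpha_+(n,k)$ for all $k\le n-2$. As far as we know, the threshold $\alpha_*(n,k)$ is new for $2\le k\le n-2$. Counting isosceles triangles through bisectors is an older device in discrete geometry; see \cite{HLR,LP}. The use of $L^2$ smoothing of Radon transforms to count incidences is also well established; see \cite{IJL,Orponen}.

\subsection{Applications to distance graphs, cycles and simplices}

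The Fubini argument that builds graphs from stars \cite{IPPS,BFOPR,PSX} carries the new threshold over to the $k$-admissible pinned graphs of \cite{BFOPR}. Nothing later depends on this subsection.

\begin{corollary}\label{cor:graphs}
Let $2\le k<n$. Let $G$ be a graph on vertices $v_1,\dots,v_N$ in which $v_1,\dots,v_m$ are pairwise nonadjacent and each vertex has at most $k$ neighbours of smaller index. If $E\subset\R^n$ is compact and $\dim(E)>\alpha_*(n,k)$, then there are distinct $x_1,\dots,x_m\in E$ such that the edge-length vectors $(|x_i-x_j|)_{v_iv_j\in G}$, with $x_{m+1},\dots,x_N\in E$ distinct, form a set of positive Lebesgue measure.
\end{corollary}

\begin{proof}
Draw $x_1,\dots,x_N$ independently from an $\alpha$-Frostman probability measure on $E$ with $\alpha>\alpha_*(n,k)$. They are almost surely distinct. Let $D_i$ list the lengths of the edges from $v_i$ to earlier vertices. By Theorem~\ref{thm:main} and passage to marginals, the law of $D_i$ given $x_1,\dots,x_{i-1}$ is almost surely absolutely continuous. Fix distinct $x_1,\dots,x_m$ for which this remains true for all $i>m$. Almost every section of a Lebesgue null set is null, so induction on $i$ shows that $(D_{m+1},\dots,D_i)$ has an absolutely continuous law. Take $i=N$.
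\end{proof}

In particular, $\alpha_*(n,k)$ is a sufficient threshold for pinned $k$-simplices. For $n\ge5$, dimension greater than $\frac{n+1}{2}$ suffices for pinned triangles and for cycles with no two adjacent pins.

\subsection{Notation}

\begin{enumerate}
\item We write $e(t)=e^{2\pi it}$ and $\widehat\sigma(\xi)=\int e(-x\cdot\xi)\,d\sigma(x)$. By Plancherel's theorem, $\|\sigma\|_2=\|\widehat\sigma\|_2\in[0,\infty]$ for every finite measure $\sigma$.
\item Subscripts on $x$ label pins, while subscripts on $y,z,t,\xi$ label coordinates. Implicit constants may depend on $n$, $k$, the measures and the exponents, but not on scale parameters.
\item Let $Q_0=[0,1/n]^n$ and $Q_1=[-1,1]^n$. After a translation, a dilation and a normalization, we always assume that $\mu$ is a probability measure on $Q_0$.
\item For $\bm x\in Q_0^k$, let $\sigma_{\bm x}$ be the image of $\mu$ under $y\mapsto(|y-x_1|^2,\dots,|y-x_k|^2)$. If $\sigma_{\bm x}$ has density $f$, then $(d_{\bm x})_*\mu$ has density $2^kt_1\cdots t_k\,f(t_1^2,\dots,t_k^2)$ on $[0,1]^k$. Therefore
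\begin{equation}\label{eq:squared}
\mc S_k(\mu)\le 2^k\iint|\widehat{\sigma_{\bm x}}(\xi)|^2\,d\xi\,d\mu^k(\bm x).
\end{equation}
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:reduction} bounds $\mc S_k(\mu)$ by an integral over bisectors. Section~\ref{sec:weight} proves the ball condition for the resulting weight. Section~\ref{sec:estimates} completes the proof of Theorem~\ref{thm:main} and then proves Theorem~\ref{thm:onepin}.

\section{Reduction to weighted estimates for the Radon transform}\label{sec:reduction}

Consider the pairs whose largest coordinate difference is the last one:
\[
U:=\bigl\{(y,z)\in Q_0\times Q_0:\ |y_n-z_n|=\max_i|y_i-z_i|>0\bigr\}.
\]
For $(y,z)\in U$, define $h\in\R$, $u\in\R^{n-1}$ and $s\in\R$ by
\begin{equation}\label{eq:coordinates}
y-z=h\,(u,1),\qquad s=(u,1)\cdot\frac{y+z}{2}.
\end{equation}
Then $0<|h|\le1$, the point $b(y,z):=(u,s)$ lies in $Q_1$, and
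\begin{equation}\label{eq:bisector}
|y-x|^2-|z-x|^2=2h\bigl(s-(u,1)\cdot x\bigr)\qquad(x\in\R^n).
\end{equation}
Thus $b(y,z)$ parametrizes the bisector $\{x:(u,1)\cdot x=s\}$ of $y$ and $z$.

\begin{definition}
The \emph{bisector weight} of $\mu$ is the measure on $Q_1$ given by
\[
w(A):=\iint_{b^{-1}(A)}|y_n-z_n|^{-k}\,d\mu(y)\,d\mu(z).
\]
\end{definition}

Fix a smooth even function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The function $\psi(\rho):=-\rho\chi'(\rho)$ is supported in $\{1\le|\rho|\le2\}$, and
\begin{equation}\label{eq:telescope}
\chi(\rho/L)=\chi(\rho)+\int_1^L\psi(\rho/\lambda)\,\frac{d\lambda}{\lambda}\qquad(L\ge1).
\end{equation}
The part of the Radon transform of $\mu$ at frequency $\lambda\ge1$ is the smooth function
\[
F_\lambda(u,s):=\int_\R\psi(\rho/\lambda)\,e(\rho s)\,\widehat\mu(\rho u,\rho)\,d\rho .
\]
Put
\[
J(\mu):=\int_{Q_1}\Bigl(1+\int_1^\infty|F_\lambda|\,\frac{d\lambda}{\lambda}\Bigr)^k dw .
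\]

\begin{lemma}\label{lem:reduction}
Let $\mu^{(i)}$ be the image of $\mu$ under the exchange of the $i$-th and $n$-th coordinates. Then $\mc S_k(\mu)\lesssim\sum_{i=1}^nJ(\mu^{(i)})$.
\end{lemma}

\begin{proof}
We have
\[
|\widehat{\sigma_{\bm x}}(\xi)|^2=\iint\prod_{j=1}^ke\bigl(\xi_j(|y-x_j|^2-|z-x_j|^2)\bigr)\,d\mu(y)\,d\mu(z).
\]
Multiply by $\prod_j\chi(\xi_j/T)$ and integrate in $\xi$ and $\bm x$. For fixed $y,z$, the integral splits into $k$ equal factors
\[
K_T(y,z):=\iint\chi(t/T)\,e\bigl(t(|y-x|^2-|z-x|^2)\bigr)\,dt\,d\mu(x).
\]
Hence \eqref{eq:squared} and Fatou's lemma give
\[
\mc S_k(\mu)\le2^k\liminf_{T\to\infty}\iint|K_T(y,z)|^k\,d\mu(y)\,d\mu(z).
\]
Let $(y,z)\in U$. By \eqref{eq:bisector} and the substitution $\rho=2ht$,
\[
K_T(y,z)=\frac1{2|h|}\int\chi(\rho/L)\,e(\rho s)\,\widehat\mu(\rho u,\rho)\,d\rho,
\qquad L=2|h|T.
\]
The last integral has modulus at most $4$ if $L\le1$. By \eqref{eq:telescope}, it has modulus at most $4+\int_1^\infty|F_\lambda(u,s)|\,d\lambda/\lambda$ if $L>1$. So the integral of $|K_T|^k$ over $U$ is $\lesssim J(\mu)$, uniformly in $T$. In the same way, the pairs $y\ne z$ whose largest coordinate difference is the $i$-th contribute $\lesssim J(\mu^{(i)})$. The diagonal $y=z$ is a null set because $\mu$ has no atoms.
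\end{proof}

\section{A ball condition for the weight}\label{sec:weight}

\begin{lemma}\label{lem:weight}
Suppose that $\alpha>k$ and $0<\beta<\min\{\alpha,\,2\alpha-k-1\}$. Then $w$ is finite, and $w(B)\lesssim\delta^\beta$ for every ball $B$ of radius $\delta>0$.
\end{lemma}

\begin{proof}
Since $Q_1$ is covered by finitely many unit balls, it suffices to prove the bound for $\delta\le1$. Fix $z\in Q_0$ and a dyadic number $r\le1$, and let
\[
Y:=\{y:\ (y,z)\in U,\ b(y,z)\in B,\ r/2<|y_n-z_n|\le r\}.
\]
We claim that $Y$ lies in a thin tube. Solving \eqref{eq:coordinates} for $y$ gives the reflection formula
\[
y=z+h\,(u,1),\qquad h=\frac{2\bigl(s-(u,1)\cdot z\bigr)}{1+|u|^2}.
\]
In particular, $h$ is a Lipschitz function of $(u,s)\in Q_1$, uniformly in $z$. So if $y,\tilde y\in Y$ have parameters $h,u$ and $\tilde h,\tilde u$, then
\[
y-\tilde y=(h-\tilde h)(\tilde u,1)+h\,(u-\tilde u,0),
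\qquad
|h-\tilde h|\lesssim\min\{r,\delta\},
\qquad
|h|\,|u-\tilde u|\le2r\delta .
\]
Keeping $\tilde y$ fixed, we see that $Y$ lies within $2r\delta$ of a segment of length $O(\min\{r,\delta\})$. As $r\delta\le\min\{r,\delta\}$, it is covered by $O(1/\max\{r,\delta\})$ balls of radius $r\delta$. Thus
\[
\mu(Y)\lesssim\frac{(r\delta)^\alpha}{\max\{r,\delta\}}.
\]
Multiply by $r^{-k}$, sum over dyadic $r$, and integrate in $z$. Since $\alpha>k$, we obtain
\[
w(B)\lesssim\delta^{\alpha-1}\sum_{r\le\delta}r^{\alpha-k}+\delta^\alpha\sum_{\delta<r\le1}r^{\alpha-k-1}
\lesssim\bigl(\delta^{2\alpha-k-1}+\delta^\alpha\bigr)\log\frac2\delta
\lesssim\delta^\beta. \qedhere
\]
\end{proof}

\section{Weighted estimates}\label{sec:estimates}

We need two standard consequences of a ball condition.

\begin{lemma}\label{lem:standard}
Let $\nu$ be a finite measure on a closed cube $Q\subset\R^n$ with $\nu(B(x,r))\lesssim r^\beta$ for all balls, and let $R\ge1$.
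\begin{enumerate}
\item[(i)] If $|a|\le1$ on $Q$, then $\displaystyle\int_{|\xi|\le R}|\widehat{a\nu}(\xi)|^2\,d\xi\lesssim R^{n-\beta}$.
\item[(ii)] If $F$ is smooth, then $\displaystyle\int_Q|F|^2\,d\nu\lesssim R^{n-\beta}\sum_{|\gamma|\le n}\bigl\|R^{-|\gamma|}\partial^\gamma F\bigr\|_{L^2(Q)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (i) is at most a constant times
\[
\int e^{-\pi|\xi|^2/R^2}|\widehat{a\nu}(\xi)|^2\,d\xi
\le R^n\iint e^{-\pi R^2|y-z|^2}\,d\nu(y)\,d\nu(z)\lesssim R^{n-\beta}.
\]
For (ii), cut $Q$ into $\lceil R\rceil^n$ congruent cubes $q$. Each has $\nu(q)\lesssim R^{-\beta}$, and the rescaled Sobolev inequality gives
\[
\sup_q|F|^2\lesssim R^n\sum_{|\gamma|\le n}\bigl\|R^{-|\gamma|}\partial^\gamma F\bigr\|_{L^2(q)}^2 .
\]
Multiply these two bounds and sum over $q$.
\end{proof}

\subsection{Two or more pins}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
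The measures $\mu^{(i)}$ satisfy the same hypotheses as $\mu$, so by Lemma~\ref{lem:reduction} it suffices to show that $J(\mu)<\infty$. The assumption $\alpha>\alpha_*(n,k)$ says precisely that
\[
\alpha+\min\{\alpha,\,2\alpha-k-1\}>n+k-1,
\]
and it implies $\alpha>\frac{n+2k}{3}>k$. We can therefore choose $\beta$ as in Lemma~\ref{lem:weight} with $\alpha+\beta>n+k-1$.

Let $\gamma=(\gamma',\gamma_n)$ be a multi-index with $|\gamma|\le n$. Put $a(x)=(-x')^{\gamma'}$, where $x'$ consists of the first $n-1$ coordinates of $x$. Then $|a|\le1$ on $Q_0$, and
\[
\lambda^{-|\gamma|}\partial^\gamma F_\lambda(u,s)
=\int(2\pi i\rho/\lambda)^{|\gamma|}\,\psi(\rho/\lambda)\,e(\rho s)\,\widehat{a\mu}(\rho u,\rho)\,d\rho .
\]
Apply Plancherel's theorem in $s$, substitute $\xi=(\rho u,\rho)$, so that $d\xi=|\rho|^{n-1}\,du\,d\rho$, and use Lemma~\ref{lem:standard}(i) for $\mu$. This gives
\begin{align*}
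\bigl\|\lambda^{-|\gamma|}\partial^\gamma F_\lambda\bigr\|_{L^2(Q_1)}^2
&\lesssim\int_{[-1,1]^{n-1}}\int_{\lambda\le|\rho|\le2\lambda}|\widehat{a\mu}(\rho u,\rho)|^2\,d\rho\,du\\
&\le\lambda^{1-n}\int_{|\xi|\le2\sqrt n\,\lambda}|\widehat{a\mu}(\xi)|^2\,d\xi
\lesssim\lambda^{1-\alpha}.
\end{align*}
Lemma~\ref{lem:standard}(ii) for $w$ now yields $\int|F_\lambda|^2\,dw\lesssim\lambda^{n+1-\alpha-\beta}$. We also have $|F_\lambda|\lesssim\lambda$, because $|\widehat\mu|\le1$. Since $k\ge2$, it follows that
\[
\int|F_\lambda|^k\,dw\lesssim\lambda^{k-2}\int|F_\lambda|^2\,dw\lesssim\lambda^{n+k-1-\alpha-\beta}.
\]
The exponent is negative, so Minkowski's inequality gives
\[
J(\mu)^{1/k}\le w(Q_1)^{1/k}+\int_1^\infty\|F_\lambda\|_{L^k(w)}\,\frac{d\lambda}{\lambda}<\infty. \qedhere
\]
\end{proof}

\subsection{One pin}

Here, and only here, we use a restriction estimate. For $f\in L^2(B^n(0,1))$ and $p\in\R^{n+1}$, let
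\[
\mc Ef(p):=\int_{B^n(0,1)}e\bigl(p\cdot(y,|y|^2)\bigr)f(y)\,dy .
\]

\begin{theorem}[Du--Zhang {\cite[Theorem 2.3]{DZ19}}]\label{thm:DZ}
Let $\Lambda$ be an $\eta$-Frostman measure on $\R^{n+1}$, where $0<\eta\le n+1$. For all $\epsilon>0$ and $R\ge1$,
\[
R^\eta\int|\mc Ef(Rp)|^2\,d\Lambda(p)\lesssim_\epsilon R^{\frac{\eta}{n+1}+\epsilon}\|f\|_2^2 .
\]
\end{theorem}

The passage from distances to the paraboloid in the next proof is the one found in \cite{IPPS,FP,BOP}.

\begin{proof}[Proof of Theorem~\ref{thm:onepin}]
Let $\Lambda$ be the image of $\mu\times dt$ under the map $(x,t)\mapsto p=(-2tx,t)$ on $Q_0\times[1,2]$. This map is bi-Lipschitz, so $\Lambda$ is $(\alpha+1)$-Frostman. Fix $R\ge1$. Since $t|y-x|^2=p\cdot(y,|y|^2)+t|x|^2$ and $|\widehat{\sigma_x}|$ is even,
\begin{equation}\label{eq:shell}
\iint_{R\le|\xi|\le2R}|\widehat{\sigma_x}(\xi)|^2\,d\xi\,d\mu(x)=2R\,\|H\|_{L^2(\Lambda)}^2,
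\qquad
H(p):=\int e\bigl(Rp\cdot(y,|y|^2)\bigr)\,d\mu(y).
\end{equation}
We bound $H$ by duality. For $\|g\|_{L^2(\Lambda)}\le1$, put
\[
G_g(y):=\int e\bigl(Rp\cdot(y,|y|^2)\bigr)g(p)\,d\Lambda(p).
\]
The dual form of Theorem~\ref{thm:DZ} gives $\|G_g\|_{L^2(Q_0)}^2\lesssim_\epsilon R^{-\frac{n(\alpha+1)}{n+1}+\epsilon}$. The same bound holds for $R^{-|\gamma|}\partial^\gamma G_g$ when $|\gamma|\le n$. Indeed, this function is a sum of $O(1)$ terms $P(y,1/R)\,G_{Mg}(y)$, where the polynomial $P$ and the monomial $M=M(p)$ do not depend on $R$ or $g$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:standard}(ii) for $\mu$,
\[
\Bigl|\int Hg\,d\Lambda\Bigr|^2=\Bigl|\int G_g\,d\mu\Bigr|^2\le\int|G_g|^2\,d\mu
\lesssim_\epsilon R^{\,n-\alpha-\frac{n(\alpha+1)}{n+1}+\epsilon}.
\]
So the left side of \eqref{eq:shell} is $\lesssim_\epsilon R^{-\kappa+\epsilon}$, where
\[
\kappa:=\alpha+\frac{n(\alpha+1)}{n+1}-n-1=\frac{2n+1}{n+1}\bigl(\alpha-\alpha_+(n,1)\bigr)>0 .
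\]
Take $\epsilon<\kappa$ and sum over dyadic $R\ge1$. The frequencies $|\xi|\le1$ contribute at most $2$, and \eqref{eq:squared} finishes the proof.
\end{proof}

\begin{remark}
A reader willing to use Theorem~\ref{thm:DZ} for every $k$ can obtain all of Theorem~\ref{thm:BOP} from the last proof. Its bound is unchanged if $d\mu(y)$ is replaced by $a(y)\,d\mu(y)$ with $|a|\le1$, since $a$ disappears in the Cauchy--Schwarz step. On the region $R\le|\xi_1|=\max_j|\xi_j|\le2R$, freeze $x_j$ and $\xi_j$ for $j\ge2$ and take $a(y)=e(\pm\sum_{j\ge2}\xi_j|y-x_j|^2)$. Integrating over the frozen variables costs $O(R^{k-1})$, and the other regions are symmetric. Thus $\mc S_k(\mu)<\infty$ when $\kappa>k-1$, which is the condition $\alpha>\alpha_+(n,k)$.
\end{remark}

\end{document}
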